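\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thmintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\G}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\weak}{\rightharpoonup}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Lip}{Lip}

\title{A short proof of the Marstrand--Mattila criterion\\
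for $1$-codimensional measures in Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph*{Abstract}
We give a short proof of Merlo's theorem that a $1$-codimensional measure in a
Carnot group is $C^1_\G$-rectifiable if and only if, almost everywhere, it has
positive lower density, finite upper density and flat tangents. From the quotient
of two distance functions we build a function of bounded variation that jumps
across the measure. The Radon--Nikodym derivative of its gradient determines every
tangent. No dyadic cubes, projections or intrinsic Lipschitz graphs are needed.

\section*{Introduction}

The blowups of a measure at a point can all be flat and still rotate as the scale
decreases. A theorem of J.~M.~Marstrand \cite{Marstrand} and P.~Mattila
\cite{Mattila75}, in the form given to it by D.~Preiss \cite{Preiss}, says that
under density bounds this happens only on a null set.

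\begin{thmintro}\label{th:eu}
A Radon measure $\phi$ on $\R^n$ is $k$-rectifiable if and only if, at
$\phi$-almost every point, its lower $k$-density is positive, its upper
$k$-density is finite, and each of its $k$-dimensional tangent measures is a
positive multiple of the Hausdorff measure on a $k$-plane.
\end{thmintro}

In a Carnot group $\G$ of homogeneous dimension $\Q$, the role of smooth
hypersurfaces is played by the $C^1_\G$-surfaces of B.~Franchi, R.~Serapioni and
F.~Serra Cassano \cite{FSSC01,FSSC03}, see Definition \ref{def:surf}. A.~Merlo
showed that with this notion the case of codimension $1$ of Theorem \ref{th:eu}
holds in every Carnot group.

\begin{thmintro}[Theorem 3, \cite{Merlo}]\label{th:main}
Let $\G$ be a Carnot group with any left invariant homogeneous distance. For a
Radon measure $\phi$ on $\G$, conditions \textup{(i)} and \textup{(ii)} are
equivalent:
\begin{itemize}
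\item[\textup{(i)}] $\phi\ll\Ha^{\Q-1}$, and $\phi$ is concentrated on a countable
union of $C^1_\G$-surfaces;
\item[\textup{(ii)}] at $\phi$-almost every $x\in\G$:
\begin{itemize}
\item[\textup{(a)}] $0<\Theta^{\Q-1}_*(\phi,x)\leq\Theta^{\Q-1,*}(\phi,x)<\infty$,
\item[\textup{(b)}] every element of $\Tan_{\Q-1}(\phi,x)$ is a non-zero Haar
measure of a homogeneous subgroup of Hausdorff dimension $\Q-1$.
\end{itemize}
\end{itemize}
\end{thmintro}

Together with \cite{MerloH}, this gives Preiss's density theorem in codimension $1$
for the Heisenberg groups with the Kor\'anyi distance. Related criteria were later
obtained by G.~Antonelli and Merlo \cite{AM} for tangents with a normal complement,
and by Merlo, M.~Mourgoglou and C.~Puliatti \cite{MMP} in the parabolic space.

The only proof of (ii)$\Rightarrow$(i) known to us is the original one. It
constructs dyadic cubes for $\phi$, shows by the method of G.~David and S.~Semmes
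\cite{DS} that they have big projections, and obtains an intrinsic Lipschitz graph
of positive measure from a cone estimate and a stopping time. The graph is then
extended to the boundary of a set of finite perimeter, and the structure theory of
such sets shows that the tangent plane is unique. The purpose of this paper is to
reach uniqueness directly, with none of these steps. Beyond basic measure theory
and calculus on $\G$, we use only the differentiation theorem for measures and
Whitney's extension theorem.

\medskip

Here is the strategy. Up to a countable decomposition we have two compact sets
$K\subseteq E$, such that the lower density bound is uniform on $E$, and $E$ is
close to a hyperplane in every small ball centred on $K$. Write $d_E$ and $d_K$ for
the distances from these sets.

The first step is to orient the hyperplanes, one scale after the other. Each point
near $K$ at which $d_E>d_K/10$ then lies on a definite side of $E$, recorded by a
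sign $\sigma=\pm1$.

The second step is to show that, for a fixed cut-off $\chi$ vanishing on $[0,1/8]$,
the function
\[
u:=\sigma\,\chi(d_E/d_K)
\]
has bounded variation. Its gradient at $y$ is at most of order $1/d_K(y)$, and it
vanishes unless $d_E(y)\leq d_K(y)/4$. In that case the lower density bound applies
to a ball inside $B(y,d_K(y)/2)$. Hence
\[
|\nabla_\G u(y)|\lesssim d_K(y)^{-\Q}\,\phi\big(B(y,d_K(y)/2)\big),
\]
and the right-hand side is integrable by Fubini's theorem.

The third step is a blowup. Let $g$ be the Radon--Nikodym derivative of
$\nabla_\G u$ with respect to $\phi$. Suppose that at a typical $x\in K$ the
rescalings of $\phi$ converge, along some sequence, to a flat measure $\nu$ with
normal $\n$. The rescalings of $u$ then converge to $\pm1$ on the two sides of
$\supp\nu$, while their gradients converge to $g(x)\nu$. So $g(x)$ is non-zero and
parallel to $\n$, and it does not depend on the sequence.

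\medskip

The first and third steps adapt known ideas. The coherent orientation of
approximating planes comes from \cite[Part II, Chapter 2]{DS} and is used in
\cite[Subsection 2.3]{Merlo}, as is the principle that the holes of a flat set are
controlled by the measure near them. Reading a blowup off the derivative of a
gradient measure is De Giorgi's argument \cite{DG}. It was brought to Carnot groups
in \cite{FSSC01,FSSC03,AKL}, and is applied in \cite[Appendix B]{Merlo} to the
graph constructed there. What we add is the second step, which makes that argument
available before any rectifiability is known.

\section*{Structure of the paper}

Section \ref{sec:prel} collects standard material. The three steps are carried out
in Section \ref{sec:main}. In Section \ref{sec:end} we deduce both implications of
Theorem \ref{th:main} and comment on the proof. No result of \cite{Merlo} is used.

\section*{Notation}

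\begin{tabular}{ll}
$m$ & the number $\Q-1$,\\
$\Sph$ & the Euclidean unit sphere of the horizontal layer $V_1$,\\
$B(x,r)$, $\overline B(x,r)$ & open and closed balls for the distance $d$,\\
$d_A$ & the distance function from a set $A$,\\
$\Ha^m$, $\Ha^{n-1}_{eu}$ & Hausdorff measures for $d$ and for the Euclidean distance,\\
$\weak$ & convergence of measures against compactly supported continuous functions.
\end{tabular}

\section{Preliminaries}\label{sec:prel}

\subsection{Carnot groups}

We refer to \cite{FS,FSSC03} for background. Through the exponential map we
identify $\G$ with its Lie algebra $V_1\oplus\dots\oplus V_s=\R^n$, the layers
being orthogonal. The dilations are denoted by $\delta_r$. We have $x^{-1}=-x$, and
the orthogonal projection $\pi:\G\to V_1$ satisfies $\pi(xy)=\pi x+\pi y$.

All left invariant homogeneous distances on $\G$ are bi-Lipschitz equivalent, so
neither condition of Theorem \ref{th:main} depends on which one is used. We take
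for $d$ the Carnot--Carath\'eodory distance and let $\|x\|:=d(0,x)$. Then
$|\pi x|\leq\|x\|$, with equality for $x\in V_1$. Closed balls are compact.
Lebesgue measure is left and right invariant, and $B(x,r)$ has volume
$\omega r^\Q$ for a constant $\omega$.

The homogeneous subgroups of Hausdorff dimension $m$ are the hyperplanes
\[
V(\n):=\{w\in\G:\langle\n,\pi w\rangle=0\},\qquad\n\in\Sph.
\]
The non-zero Haar measures of $V(\n)$ are the positive multiples of
$\lambda_\n:=\Ha^{n-1}_{eu}\llcorner V(\n)$, and we call them \emph{flat}. We have
\begin{equation}\label{eq:distV}
d_{V(\n)}(w)=|\langle\n,\pi w\rangle|,
\end{equation}
because $\pi$ is $1$-Lipschitz and $w\cdot(-\langle\n,\pi w\rangle\n)\in V(\n)$.

For $e\in\Sph$ let $X_e\psi(y):=\frac{d}{dt}\psi(y\cdot te)|_{t=0}$. The vector
field $X_e$ is divergence free and its component in $V_1$ is $e$. The
\emph{horizontal gradient} of a locally integrable function $u$ is the $V_1$-valued
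distribution $\nabla_\G u:=\sum_j(X_{e_j}u)e_j$, where $\{e_j\}$ is an orthonormal
basis of $V_1$. The divergence theorem gives
\begin{equation}\label{eq:half}
\nabla_\G\sgn\langle\n,\pi(\cdot)\rangle=2\,\n\,\lambda_\n .
\end{equation}
If $h$ is locally Lipschitz with respect to $d$ on an open set $\Omega$, and
$\Lip h(y):=\limsup_{z\to y}|h(z)-h(y)|/d(y,z)$, then
\begin{equation}\label{eq:lip}
\Big|\int h\,X_e\psi\,dy\Big|\leq\int|\psi|\Lip h\,dy
\qquad\text{for all }\psi\in C^\infty_c(\Omega),\ e\in\Sph.
\end{equation}
To see this, use the right invariance of Lebesgue measure to move the difference
quotient from $\psi$ to $h$, and apply Fatou's lemma.

\subsection{Densities and tangent measures}

\begin{definition}
For a Radon measure $\mu$, possibly signed or vector valued, we set
\[
\mu_{x,r}(A):=r^{-m}\mu(x\delta_rA).
\]
If $\mu\geq0$, its densities $\Theta^m_*(\mu,x)$ and $\Theta^{m,*}(\mu,x)$ are the
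lower and upper limits of $r^{-m}\mu(B(x,r))$ as $r\to0$, and $\Tan_m(\mu,x)$ is
the set of weak limits of sequences $\mu_{x,s_i}$ with $s_i\to0$.
\end{definition}

These limits make sense as soon as $\mu$ is defined near $x$. If
$\Theta^{m,*}(\mu,x)<\infty$, every sequence $\mu_{x,s_i}$ with $s_i\to0$ has a
weakly convergent subsequence. If $X_eu$ is a measure, a change of variables gives
\begin{equation}\label{eq:scale}
X_e\big[u(x\delta_r\,\cdot)\big]=(X_eu)_{x,r}.
\end{equation}
We need the following classical facts.

\begin{proposition}\label{prop:diff}
Let $\phi\geq0$ be a Radon measure on an open set $\Omega\subseteq\G$.
\begin{itemize}
\item[\textup{(i)}] Let $A\subseteq\Omega$ be a Borel set. If
$\Theta^{m,*}(\phi,\cdot)<\infty$ on $A$, then $\phi\llcorner A\ll\Ha^m$. If
$\Theta^{m,*}(\phi,\cdot)>0$ on $A$, then $\Ha^m\llcorner A\ll\phi$.
\item[\textup{(ii)}] Suppose that
$0<\Theta^m_*(\phi,\cdot)\leq\Theta^{m,*}(\phi,\cdot)<\infty$ holds $\phi$-almost
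everywhere. Let $\mu$ be a real or vector valued Radon measure on $\Omega$, with
Lebesgue decomposition $\mu=g\phi+\mu^s$. Then for $\phi$-almost every $x$ we have
$|\mu-g(x)\phi|(B(x,r))=o(r^m)$, and therefore, for any $s_i\to0$:
\begin{equation}\label{eq:diff}
\phi_{x,s_i}\weak\nu\quad\Longrightarrow\quad\mu_{x,s_i}\weak g(x)\nu.
\end{equation}
\end{itemize}
\end{proposition}

Item (i) follows from \cite[2.10.19]{Federer}. Item (ii) is the differentiation
theorem \cite[2.9.7--2.9.10]{Federer}. It applies by \cite[2.8.17]{Federer},
because the density bounds make $\phi$ asymptotically doubling. Choosing
$\mu=\phi\llcorner(\Omega\setminus F)$ in (ii), we see that $\phi$-almost every
point $x$ of a Borel set $F$ is a \emph{density point} of $F$, by which we mean
that $\phi(B(x,r)\setminus F)=o(r^m)$.

\subsection{Regular surfaces}

We write $f\in C^1_\G$ if $f:\G\to\R$ and $\nabla_\G f$ are continuous. By the
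stratified mean value theorem \cite[Chapter 1]{FS}, such a function satisfies
\begin{equation}\label{eq:taylor}
f(xw)=f(x)+\langle\nabla_\G f(x),\pi w\rangle+o(\|w\|)\qquad\text{as }w\to0.
\end{equation}

\begin{definition}\label{def:surf}
A \emph{$C^1_\G$-surface} is the zero set of a function $f\in C^1_\G$ whose
horizontal gradient vanishes nowhere on $\G$.
\end{definition}

We use Whitney's extension theorem, which holds in every Carnot group, only for the
zero function.

\begin{theorem}[Theorem 5.2, \cite{FSSC03}]\label{th:whitney}
Let $F\subseteq\G$ be compact and let $\n:F\to V_1$ be continuous. Suppose that
$\langle\n(x),\pi(x^{-1}y)\rangle/d(x,y)\to0$ as $d(x,y)\to0$, uniformly for
distinct $x,y\in F$. Then there is an $f\in C^1_\G$ with $f=0$ and
$\nabla_\G f=\n$ on $F$.
\end{theorem}

\section{Flat tangents of $1$-codimensional measures are unique}\label{sec:main}

In this section $\phi$ is a Radon measure satisfying condition (ii) of Theorem
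\ref{th:main}. We prove:

\begin{theorem}\label{th:unique}
There are Borel maps $\n:\G\to\Sph$ and $\theta:\G\to(0,\infty)$ such that, for
$\phi$-almost every $x$:
\[
\phi_{x,r}\weak\theta(x)\lambda_{\n(x)}\qquad\text{as }r\to0.
\]
\end{theorem}

\subsection{Flat tangents and distance functions}

For $\vartheta\in\N$ let
\[
E_\vartheta:=\{x\in\overline B(0,\vartheta):\phi(B(x,r))\geq r^m/\vartheta
\text{ for all }0<r\leq1/\vartheta\}.
\]
These sets are compact, since $B(x,r)\supseteq B(x',r-d(x,x'))$, and by (ii\,a)
they cover $\phi$-almost all of $\G$. We fix $\vartheta$ and write
$E:=E_\vartheta$.

\begin{lemma}\label{lem:dist}
Let $x\in F$ be a density point of a compact set $F\subseteq E$. If $s_i\to0$ and
$\phi_{x,s_i}\weak\nu=c\lambda_\n$ with $c>0$, then
\[
s_i^{-1}d_F(x\delta_{s_i}w)\to|\langle\n,\pi w\rangle|
\qquad\text{locally uniformly in }w\in\G.
\]
\end{lemma}

\begin{proof}
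The left-hand side is $d_{F_i}(w)$, where $F_i:=\delta_{1/s_i}(x^{-1}F)$, and by
\eqref{eq:distV} the right-hand side is $d_{\supp\nu}(w)$. These functions are
$1$-Lipschitz, so pointwise convergence is enough.

If $a>d_{\supp\nu}(w)$, then $\liminf_i\phi_{x,s_i}(B(w,a))\geq\nu(B(w,a))>0$,
whereas $\phi_{x,s_i}(B(w,a)\setminus F_i)\to0$ because $x$ is a density point.
Thus $d_{F_i}(w)<a$ for large $i$.

Conversely, suppose that $d_{F_i}(w)<a$ for infinitely many $i$, and let $b>0$. For
these $i$ the ball $\overline B(w,a+b)$ contains a ball of radius $b$ centred on
$F_i$. Since $F\subseteq E$, we get
$\nu(\overline B(w,a+b))\geq\limsup_i\phi_{x,s_i}(\overline B(w,a+b))\geq
b^m/\vartheta>0$. As $b$ is arbitrary, $d_{\supp\nu}(w)\leq a$.
\end{proof}

\begin{definition}
Let $\varepsilon:=10^{-8}$. A non-empty compact set $K\subseteq E$ is a \emph{flat
piece} if there is an $r_0\in(0,1/\vartheta]$ such that $\diam K\leq r_0$ and, for
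every $x\in K$ and $0<r\leq r_0$, some $\n\in\Sph$ satisfies
\begin{equation}\label{eq:flat}
\big|\,d_E(xw)-|\langle\n,\pi w\rangle|\,\big|\leq\varepsilon r
\qquad\text{whenever }\|w\|\leq3r.
\end{equation}
\end{definition}

\begin{proposition}\label{prop:pieces}
Countably many flat pieces cover $\phi$-almost all of $E$.
\end{proposition}

\begin{proof}
For $j\geq\vartheta$, let $A_j$ be the set of those $x\in E$ for which
\eqref{eq:flat} has a solution $\n$ for each $0<r\leq1/j$. Since $\Sph$ is compact,
$A_j$ is closed, so it is a finite union of flat pieces with $r_0=1/j$. Let $x$ be
a density point of $E$ at which (ii\,a) and (ii\,b) hold. If $x$ were in no $A_j$,
there would be radii $s_i\to0$ at which \eqref{eq:flat} has no solution. A
subsequence of $\phi_{x,s_i}$ converges to a flat measure, and Lemma \ref{lem:dist}
with $F=E$ gives a contradiction.
\end{proof}

\subsection{Flat pieces have two sides}

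Fix a flat piece $K$ with its radius $r_0$, and define the open sets
\[
\Omega:=\{y\in\G:d_K(y)<r_0\},\qquad U:=\{y\in\Omega:d_E(y)>d_K(y)/10\}.
\]
Note that $d_E\leq d_K$ everywhere, and that $d_K>0$ on $U$.

\begin{proposition}\label{prop:sign}
There is a locally constant function $\sigma:U\to\{-1,1\}$ with the following
property. If $x\in K$, $0<\|v\|<r_0$, and $d_E(xv)$ and $d_E(xv^{-1})$ both exceed
$\|v\|/10$, then $xv,xv^{-1}\in U$ and
\begin{equation}\label{eq:odd}
\sigma(xv)=-\sigma(xv^{-1}).
\end{equation}
\end{proposition}

\begin{proof}
Let $\eta:=10^{-3}$ and $r_k:=10^{-k}r_0$. For $x\in K$ and each integer $k\geq0$,
choose a solution $\n_{x,k}$ of \eqref{eq:flat} with $r=r_k$. Setting
$\ell_{x,k}(y):=\langle\n_{x,k},\pi y-\pi x\rangle$, we have
\begin{equation}\label{eq:flatk}
\big|\,d_E-|\ell_{x,k}|\,\big|\leq\varepsilon r_k
\qquad\text{on }\overline B(x,3r_k).
\end{equation}
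We are still free to change the sign of each $\n_{x,k}$. Call $(x',k')$ a
\emph{neighbour} of $(x,k)$ if $k'\in\{k,k+1\}$ and $d(x,x')\leq2r_k$. In this case
we write $\n,\ell$ and $\n',\ell'$ for the objects attached to $(x,k)$ and
$(x',k')$. Since $x'\in E$, \eqref{eq:flatk} gives $|\ell(x')|\leq\varepsilon r_k$.

\emph{Neighbours have almost parallel normals.} The point $y:=x'\cdot(r_{k'}\n')$
satisfies $\ell'(y)=d(x',y)=r_{k'}$ and $d(x,y)\leq3r_k$. Applying
\eqref{eq:flatk} to both pairs, we get $|\ell(y)|\geq r_{k'}-2\varepsilon r_k$.
Hence
\[
r_{k'}|\langle\n,\n'\rangle|=|\ell(y)-\ell(x')|\geq r_{k'}-3\varepsilon r_k
\geq(1-30\varepsilon)r_{k'}.
\]
Thus $\min_\pm|\n\pm\n'|^2\leq60\varepsilon<\eta^2$, and so
\begin{equation}\label{eq:dich}
\text{either}\quad|\n-\n'|\leq\eta\quad\text{or}\quad|\n-\n'|\geq2-\eta.
\end{equation}

\emph{Choice of the signs.} Fix $x_0\in K$. Since $\diam K\leq r_0$, each $(x,0)$
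is a neighbour of $(x_0,0)$, and we choose the sign of $\n_{x,0}$ so that
$|\n_{x,0}-\n_{x_0,0}|\leq\eta$. We then choose the other signs recursively, so
that $|\n_{x,k+1}-\n_{x,k}|\leq\eta$ for all $x$ and $k$. We claim that the first
alternative in \eqref{eq:dich} now holds for all neighbours. For $k'=k$ we argue by
induction. The triangle inequality bounds $|\n_{x,k}-\n_{x',k}|$ by $2\eta$ if
$k=0$, and by $2\eta+|\n_{x,k-1}-\n_{x',k-1}|\leq3\eta$ if $k\geq1$. Either bound
excludes the second alternative. For $k'=k+1$ it follows that
$|\n_{x,k}-\n_{x',k+1}|\leq2\eta$, which excludes it again.

\emph{Definition of $\sigma$.} On the open set
\[
U_{x,k}:=\{y\in B(x,r_k):d_E(y)>r_{k+2}\}
\]
we have $|\ell_{x,k}|>(10^{-2}-\varepsilon)r_k$ by \eqref{eq:flatk}, so
$\sgn\ell_{x,k}$ is locally constant there. Suppose that
$y\in U_{x,k}\cap U_{x',k'}$, with $k\leq k'$. Then $d(x,x')<2r_k$ and
$r_{k+2}<d_E(y)\leq d(x',y)<r_{k'}$, so $(x',k')$ is a neighbour of $(x,k)$.
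Therefore
\[
|\ell(y)-\ell'(y)|=|\ell(x')+\langle\n-\n',\pi y-\pi x'\rangle|
\leq(\varepsilon+\eta)r_k<|\ell(y)|,
\]
and $\ell(y)$ and $\ell'(y)$ have the same sign. Thus the rule
$\sigma:=\sgn\ell_{x,k}$ on $U_{x,k}$ defines a locally constant function on the
union of these sets.

Finally, if $x\in K$, $0<d(x,y)<r_0$ and $d_E(y)>d(x,y)/10$, then $y\in U_{x,k}$
for the $k$ with $r_{k+1}\leq d(x,y)<r_k$. Taking for $x$ a point of $K$ nearest to
$y$ shows that $\sigma$ is defined on all of $U$. The points $xv$ and $xv^{-1}$ of
the statement are both at distance $\|v\|$ from $x$, so they lie in $U$ and in the
same $U_{x,k}$. Since $\ell_{x,k}(xv)=-\ell_{x,k}(xv^{-1})$, we get \eqref{eq:odd}.
\end{proof}

\subsection{Construction of the function of bounded variation}

Let $\chi:[0,\infty)\to[0,1]$ be the continuous function that equals $0$ on
$[0,1/8]$, equals $1$ on $[1/4,\infty)$, and is affine in between. Define
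$u:\Omega\to[-1,1]$ by
\[
u:=\sigma\,\chi(d_E/d_K)\quad\text{on }U,\qquad
u:=0\quad\text{on }\Omega\setminus U.
\]

\begin{proposition}\label{prop:bv}
The distribution $\nabla_\G u$ is a finite $V_1$-valued measure on $\Omega$.
\end{proposition}

\begin{proof}
For $0<t<r_0$ let $\rho:=\max\{d_K,t\}$, and define $u_t$ like $u$, with
$\chi(d_E/\rho)$ in place of $\chi(d_E/d_K)$. The functions $d_E\leq\rho$ are
$1$-Lipschitz, so
\[
\Big|\frac{d_E(z)}{\rho(z)}-\frac{d_E(y)}{\rho(y)}\Big|\leq\frac{2d(y,z)}{\rho(y)}.
\]
The function $u_t$ vanishes on the open set $\{y\in\Omega:d_E(y)<\rho(y)/8\}$,
which contains $\Omega\setminus U$. On $U$ the sign $\sigma$ is locally constant.
Hence $u_t$ is locally Lipschitz on $\Omega$, with $\Lip u_t\leq16/\rho$, and
$\Lip u_t=0$ wherever $d_E>\rho/4$.

If $y\in\Omega$ and $d_E(y)\leq\rho(y)/4$, then $B(y,\rho(y)/2)$ contains a ball of
radius $\rho(y)/4<1/\vartheta$ centred on $E$, and so its $\phi$-measure is at
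least $(\rho(y)/4)^m/\vartheta$. With $C:=16\cdot4^m\vartheta$ we conclude that
\begin{equation}\label{eq:key}
\Lip u_t(y)\leq C\rho(y)^{-\Q}\,\phi\big(B(y,\rho(y)/2)\big)
\qquad\text{for every }y\in\Omega.
\end{equation}
If $y\in\Omega$ and $d(y,z)<\rho(y)/2$, then $\rho(y)/2<\rho(z)<2\rho(y)$. It
follows that $y\in B(z,\rho(z))$, that $\rho(y)^{-\Q}\leq2^\Q\rho(z)^{-\Q}$, and
that $z$ lies in the bounded set $\Omega':=\{d_K<2r_0\}$. By Fubini's theorem:
\[
\int_\Omega\Lip u_t\,dy\leq
C\int_{\Omega'}\int_{B(z,\rho(z))}2^\Q\rho(z)^{-\Q}\,dy\,d\phi(z)
=2^\Q\omega C\,\phi(\Omega')=:M,
\]
and $M<\infty$ does not depend on $t$. As $t\to0$ we have $u_t\to u$ pointwise,
with $|u_t|\leq1$. So \eqref{eq:lip} gives
$|\int u\,X_e\psi\,dy|\leq M\|\psi\|_\infty$ for all $\psi\in C^\infty_c(\Omega)$
and $e\in\Sph$, and the Riesz representation theorem ends the proof.
\end{proof}

\subsection{The gradient determines the tangent}

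\begin{proof}[Proof of Theorem \ref{th:unique}]
By Proposition \ref{prop:pieces} it is enough to define $\n$ and $\theta$ on the
flat piece $K$. Let $\mu:=\nabla_\G u$, and let $\mu=g\phi+\mu^s$ be its Lebesgue
decomposition on $\Omega$, with $g$ Borel. At $\phi$-almost every $x\in K$,
conditions (ii\,a), (ii\,b) and \eqref{eq:diff} hold, and $x$ is a density point of
$K$, hence also of $E$. Fix such an $x$.

Let $s_i\to0$ and $\phi_{x,s_i}\weak\nu$. Then $\nu=c\lambda_\n$ for some $c>0$ and
$\n\in\Sph$. By Lemma \ref{lem:dist}, locally uniformly in $w$:
\begin{equation}\label{eq:both}
s_i^{-1}d_E(x\delta_{s_i}w)\to|\langle\n,\pi w\rangle|\qquad\text{and}\qquad
s_i^{-1}d_K(x\delta_{s_i}w)\to|\langle\n,\pi w\rangle|.
\end{equation}
In particular \eqref{eq:odd} applies to $v=\delta_{s_i}\n$ for large $i$. Passing
to a subsequence, and replacing $\n$ by $-\n$ if necessary, we may assume that
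$\sigma(x\delta_{s_i}(\pm\n))=\pm1$ for all $i$.

Let $w\notin V(\n)$ and $\tau:=\sgn\langle\n,\pi w\rangle$. The Euclidean segment
$I$ from $\tau\n$ to $w$ is compact and does not meet $V(\n)$. By \eqref{eq:both},
for large $i$ the connected set $x\delta_{s_i}I$ lies in $\Omega$, and $d_E>d_K/2$
on it. So this set is contained in $U$, the function $\sigma$ is constant on it,
and $u=\sigma=\tau$ there. We have shown that
\[
u(x\delta_{s_i}w)\to\sgn\langle\n,\pi w\rangle
\qquad\text{for every }w\notin V(\n).
\]
Since $|u|\leq1$, the horizontal gradients converge as distributions. By
\eqref{eq:scale} and \eqref{eq:half}, this means that
$\mu_{x,s_i}\to2\,\n\,\lambda_\n$. Comparing with \eqref{eq:diff}, we obtain
\[
c\,g(x)=2\,\n .
\]
Thus $g(x)\neq0$, and $\nu=\theta(x)\lambda_{\n(x)}$ with $\n(x):=g(x)/|g(x)|$ and
$\theta(x):=2/|g(x)|$. So $\Tan_m(\phi,x)$ has only this element. By (ii\,a) every
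sequence of rescalings has a convergent subsequence, and the theorem follows.
\end{proof}

\section{Conclusions and discussion}\label{sec:end}

\subsection{Main result}

We pass from unique tangents to $C^1_\G$-surfaces in the usual way, as in
\cite{FSSC01,FSSC03}.

\begin{proof}[Proof of Theorem \ref{th:main}, \textup{(ii)$\Rightarrow$(i)}]
Proposition \ref{prop:diff}(i) gives $\phi\ll\Ha^m$. It remains to cover
$\phi$-almost all of each set $E=E_\vartheta$. With $\n$ as in Theorem
\ref{th:unique}, define for $x\in E$:
\[
\beta_j(x):=\sup\Big\{\frac{|\langle\n(x),\pi(x^{-1}y)\rangle|}{d(x,y)}:
y\in E,\ 0<d(x,y)<1/j\Big\},\qquad\sup\emptyset:=0.
\]
These functions are Borel, since $y$ may be restricted to a countable dense subset
of $E$. Let $x$ be a density point of $E$ at which Theorem \ref{th:unique} holds.
If $y_i\to x$ in $E\setminus\{x\}$, write $y_i=x\delta_{s_i}w_i$ with
$s_i=d(x,y_i)$ and $\|w_i\|=1$. Since $d_E(y_i)=0$, Lemma \ref{lem:dist} gives
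$\langle\n(x),\pi w_i\rangle\to0$. Hence $\beta_j(x)\to0$.

By the theorems of Lusin and Egorov, $\phi$-almost all of $E$ is covered by
countably many compact sets $F\subseteq E$ on which $\n$ is continuous and
$\beta_j\to0$ uniformly. For each of them, Theorem \ref{th:whitney} provides an
$f\in C^1_\G$ with $f=0$ and $\nabla_\G f=\n$ on $F$.

Definition \ref{def:surf} asks for a gradient that vanishes nowhere, so we modify
$f$. Fix $x\in F$ and let $\ell(y):=\langle\n(x),\pi(x^{-1}y)\rangle$. Take smooth
cut-offs $0\leq\psi_r\leq1$, equal to $1$ on $B(x,r)$ and supported in $B(x,2r)$,
with $\sup|\nabla_\G\psi_r|=O(1/r)$. By \eqref{eq:taylor} and the continuity of
$\nabla_\G f$, the functions $f_r:=\ell+\psi_r(f-\ell)$ satisfy
$\sup_\G|\nabla_\G f_r-\n(x)|\to0$ as $r\to0$. For small $r$, therefore,
$\{f_r=0\}$ is a $C^1_\G$-surface containing $F\cap B(x,r)$. Finitely many such
surfaces cover $F$.
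\end{proof}

The converse is known, and \cite{Merlo} quotes it from the literature. It can also
be read off from the same blowup identities.

\begin{proof}[Proof of Theorem \ref{th:main}, \textup{(i)$\Rightarrow$(ii)}]
Let $\{f=0\}$ be a $C^1_\G$-surface and let $e$ be one of the vectors $\pm e_j$.
The finitely many open sets $W:=\{X_ef>0\}$ cover $\G$, so it is enough to prove
(a) and (b) at $\phi$-almost every point of $A:=\{f=0\}\cap W$.

On $W$ the distribution $\mu:=X_e\sgn f=\lim_{k\to\infty}X_e\tanh(kf)$ is
non-negative. So it is a Radon measure, and it is concentrated on $A$. Let $x\in A$
and $\n:=\nabla_\G f(x)/|\nabla_\G f(x)|$. By \eqref{eq:taylor},
$\sgn f(x\delta_rw)\to\sgn\langle\n,\pi w\rangle$ for $w\notin V(\n)$ as $r\to0$.
By \eqref{eq:half} and \eqref{eq:scale} we get
\[
\mu_{x,r}\to2\langle\n,e\rangle\lambda_\n
\]
as distributions, and hence weakly, the measures being non-negative. Since
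$\langle\n,e\rangle>0$, the densities of $\mu$ are positive and finite at every
$x\in A$. By Proposition \ref{prop:diff}(i),
$\phi\llcorner A\ll\Ha^m\llcorner A\ll\mu$. Thus $\phi\llcorner A=g\mu$, where
$0<g<\infty$ at $\phi$-almost every point of $A$, while
$\phi\llcorner(W\setminus A)$ is singular with respect to $\mu$. Proposition
\ref{prop:diff}(ii), with the roles of $\phi$ and $\mu$ exchanged, gives
$\phi_{x,r}\weak2g(x)\langle\n,e\rangle\lambda_\n$ for $\phi$-almost every
$x\in A$. This implies both (a) and (b).
\end{proof}

\subsection{Discussion of the proof}

In the terminology of \cite[Subsection 3.2]{Merlo}, Theorem \ref{th:unique} shows
that $\mathscr{P}^*_{\Q-1}$-rectifiable measures are
$\mathscr{P}_{\Q-1}$-rectifiable. It also identifies the multiplicity $\theta(x)$,
so the tangent measure itself is unique, and no area formula is needed to see this.

The main technical obstacle in \cite{Merlo} is that the projections onto the
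subgroups $V(\n)$ are not Lipschitz. They never appear here. Horizontal derivatives
of distance functions are bounded in every Carnot group, so the estimate
\eqref{eq:key} has the same proof in $\G$ as in $\R^n$.

The argument is tied to codimension $1$, since Proposition \ref{prop:sign} needs a
hyperplane to have two sides. We have not treated the separate result
\cite[Theorem 3.2]{Merlo}, in which the tangents are only close to flat measures
and the conclusion is a covering by intrinsic Lipschitz graphs.

\end{document}
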